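\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}
\centerline{\large\bf Causality and a single orthogonal basis suffice to reach}
\vskip 1mm
\centerline{\large\bf the secret-key capacity of a lossy optical channel}
\vskip 2mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
No protocol can extract more than $-\log_2(1-\eta)$ secret bits per mode from
an optical channel of transmittance $\eta$. We propose a relativistic
cryptosystem that approaches this limit arbitrarily closely, although all its
states are mutually orthogonal and the receiver always makes the same
measurement. The sender emits photon-number states of a fixed set of modes,
and the receiver counts photons in those modes. We prove composable security
against all attacks allowed by causality, for a finite number of transmissions
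and any channel length. The proof shows that an eavesdropper who never adds a
photon to a mode can do nothing more useful than keep the lost photons. At high
loss the rate is more than fifteen times that of the coherent-state
relativistic protocol for which complete proofs exist. The tolerable noise is
positive, but we do not estimate it near capacity. For a single-photon version
we obtain an explicit rate, which is positive at an error rate of 9\%.
\end{abstract}

Quantum cryptography goes back to Wiesner [1] and to Bennett and Brassard [2],
and the standard proofs of its security [3] rest on non-orthogonal states.
Goldenberg and Vaidman [4] observed that orthogonal states can serve as well if
they are sent in parts, so that the eavesdropper must release the first part
before she sees the second. Variants were proposed by Koashi and Imoto [5] and
by Cotler and Shor [6], and the role of the reduced states of the first part
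was clarified in Refs.~[7]. The arguments of Refs.~[4--6] concern attacks that
cause no errors. Molotkov and Nazin [8] claimed unconditional security in the
presence of noise for two orthogonal states of a photon longer than the
channel. We show below that their scheme can be broken. Later work turned to
non-orthogonal coherent states [9], for which complete finite-size proofs were
given by Sandfuchs {\it et al} [10] and by Pascual-Garc\'{\i}a [11]. A recent
polarization variant [12] also uses non-orthogonal states. We know of no
orthogonal-state relativistic protocol with a complete proof covering noise and
loss, and of no relativistic protocol shown to reach the capacity of the
channel. Both gaps are closed by the following result.

{\it For every $0<\eta<1$, every channel length and every $\delta>0$ there is a
protocol that uses finitely many mutually orthogonal photon-number states, one
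fixed photon-counting measurement and classical codes, and is secure against
all causal attacks. It yields more than $-\log_2(1-\eta)-\delta$ secret bits
per mode on the pure-loss channel, and on every memoryless channel whose
counting statistics are sufficiently close to those of pure loss. No protocol
exceeds $-\log_2(1-\eta)$ on the pure-loss channel.}

We first fix the security criterion, for which we take the composable one
[13]. Users A and B have an authenticated public channel, and their devices
work as described below. They either abort or output strings $s_A,s_B$ of
$\ell$ bits. Two requirements must hold for every attack.

\noindent
1. The strings agree:
\begin{equation}\label{cor}
\Pr\{\mbox{no abort and }s_A\ne s_B\}\le\varepsilon_1 .
\end{equation}
2. The key is uniform and independent of everything held by the eavesdropper
E, including her quantum memory and the public messages:
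\begin{equation}\label{sec}
\tfrac12\big\|\rho_{s_BE}-2^{-\ell}I\otimes\rho_E\big\|_1\le\varepsilon_2 .
\end{equation}
Here $\rho$ is the unnormalized state corresponding to no abort. Below,
$\log$ is binary and $h$ is the binary entropy.

The upper limit on the rate was proved by Pirandola {\it et al} [14]. Suppose
each mode passes through a beam splitter of transmittance $\eta$ whose other
output goes to E. Then no protocol, even with unlimited two-way public
discussion, has an asymptotic key rate above
\begin{equation}\label{plob}
K(\eta)=-\log(1-\eta)
\end{equation}
bits per mode. A beam splitter causes no delay, so the limit also applies to
relativistic protocols. This gives the last sentence of our result. Without
relativity the limit can be reached with squeezed states and two conjugate
quadratures [14,15]. Winnel {\it et al} [16] reached it by purifying multimode
photon-number states sent through a channel {\it known} to be pure loss. Our
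key-carrying states and the rate expression (\ref{Rloss}) occur in their work.
The new point is that causality lets the users certify an unknown channel
without ever using a second basis.

The protocol of Refs.~[10,11] stays far below (\ref{plob}). It sends the
two-mode coherent states $|\sqrt\mu\rangle|{\pm\sqrt\mu}\rangle$, which produce
a click with probability at most $2\eta\mu$. The two reflected states have
overlap $o=e^{-2(1-\eta)\mu}$, so a click carries at most
$1-h(\frac{1-o}{2})\le o^2$ secret bits. Maximizing $\eta\mu o^2$ over $\mu$
bounds the rate per mode by $\eta/[4e(1-\eta)]$. As $\eta\to0$ this is smaller
than $K(\eta)$ by the factor $4e/\ln2>15$.

Some care is needed in stating what causality forbids. In Ref.~[8] the bit $b$
is encoded in one of two orthogonal polarizations of a long wave packet. The
eavesdropper's information is bounded there by the fraction of the packet that
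she can reach at one instant. She can, however, interact with the packet during
its whole passage, as in the nondemolition measurements of nonlocal quantities
of Ref.~[17]. Let her prepare a qubit in the state
$(|0\rangle+|1\rangle)/\sqrt2$ and place in the channel a half-wave plate
controlled by it. When the qubit is in $|1\rangle$, the plate changes the sign
of the polarization encoding $b=1$. Once the packet has passed,
\begin{equation}
|\psi_b\rangle\otimes\frac{|0\rangle+|1\rangle}{\sqrt2}\ \longrightarrow\
|\psi_b\rangle\otimes\frac{|0\rangle+(-1)^b|1\rangle}{\sqrt2}.
\end{equation}
The photon is neither delayed nor disturbed, and E knows $b$ with certainty.
This contradicts Eq.~(27) of Ref.~[8] for any channel shorter than the packet.
We shall therefore allow E arbitrary operations with quantum memory, and forbid
only superluminal signalling.

As usual, we model the field as a sequence of time slots, each carrying one
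bosonic mode. A transmission, or {\it block}, consists of $n$ {\it early}
slots, a pause of duration $\tau$, and $r$ {\it late} slots. The blocks follow
one another on a public schedule. Let $L$ be the distance between the
laboratories and $t_{ch}$ the transit time of the undisturbed channel. We choose
\begin{equation}
\tau>t_{ch}-L/c .
\end{equation}
Then no signal that leaves A with the late part of a block can reach B before
his last early slot of that block has closed. An attack is an arbitrary quantum
channel from all the modes emitted by A to all the modes admitted by B and the
memory of E. It is subject to one condition.

{\it For each $i$, every bounded observable of the first $i-1$ blocks received
by B and of the early part of his $i$-th block, taken in the Heisenberg
picture, acts as the identity on the late part of the $i$-th block sent by A.}

This is semicausality [18], the kind of condition also used in Refs.~[10,11].
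It places no limit on the channel length. The pause wastes a fixed number $g$ of
slots per block, and we count them as used modes.

We now describe the states and the measurement. Put $d=n+r$. The one-photon
space of a block is ${\cal H}={\cal H}_e\oplus{\cal H}_l$, with early and late
parts of dimensions $n$ and $r$. Fix an orthonormal basis $f_1,\dots,f_d$ of
${\cal H}$, and let $v_j$ be the projection of $f_j$ on ${\cal H}_e$. For a
vector $x=(x_1,\dots,x_d)$ of non-negative integers, $|x\rangle$ is the state
with $x_j$ photons in the mode $f_j$. We write $|x|=\sum x_j$ and
$x!=\prod x_j!$. User A sends only states $|x\rangle$ with $|x|\le N$. User B
always counts the photons in the modes $f_j$, obtaining a vector $y$. This
requires delay lines, a fixed interferometer and number-resolving detectors.
We say that an {\it alarm} occurs if $y_j>x_j$ for some $j$. Loss alone never
causes an alarm.

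There are two kinds of blocks. In a {\it test block}, $x$ is drawn from a
distribution $\pi$, here the uniform one on all $x$ with $|x|\le N$. In a
{\it key block}, $x$ is uniform on the $D=\binom{N+n-1}{N}$ vectors with $|x|=N$
that occupy only the modes $f_1,\dots,f_n$. The parameters satisfy
\begin{equation}\label{par}
r\ge4,\qquad n\ge r-1,\qquad N=\binom{r-1}{2}-2 .
\end{equation}

The basis must have a geometric property. For $S\subset\{1,\dots,d\}$ let
${\cal U}_S$ be the span of the vectors $v_j$, $j\in S$. Call a nonzero vector
$u\in{\cal H}_e$ {\it marked} if the line through $u$ is an intersection of
subspaces ${\cal U}_S$.

{\it Under conditions (\ref{par}) the basis can be chosen so that
$v_1,\dots,v_n$ span ${\cal H}_e$ and no nonzero homogeneous polynomial of
degree at most $N+1$ vanishes at all marked vectors.}

To prove this, we first ignore orthonormality. Let $v_1,\dots,v_n$ be the
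coordinate vectors of $\mathbb C^n$, let $v_{n+1}=(1,\dots,1)$, and let the
remaining vectors $w_1,\dots,w_{r-1}$ be generic. Fix two coordinates $i\ne j$.
The hyperplane $u_i=u_j$ is spanned by $v_{n+1}$ and the other $n-2$ coordinate
vectors, so it is one of the ${\cal U}_S$. For a third coordinate $l$ and a
pair $a<b$, consider the span of $w_a,w_b$ and the coordinate vectors other than
$v_i,v_j,v_l$. A vector with $u_i=u_j=1$ belongs to it exactly when
\begin{equation}\label{grid}
u_l=\xi w_{a,l}+\xi' w_{b,l},\qquad\mbox{where}\quad
\xi w_{a,i}+\xi' w_{b,i}=\xi w_{a,j}+\xi' w_{b,j}=1 .
\end{equation}
Generically $\xi$ and $\xi'$ are uniquely determined and nonzero, and they do
not involve the $l$-th coordinates. Different pairs $a<b$ thus give different
linear forms in $w_{1,l},\dots,w_{r-1,l}$. Generically these take
$\binom{r-1}{2}=N+2$ distinct values.

Choosing a pair independently for each $l\ne i,j$, we obtain a product grid of
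marked vectors in the affine subspace $u_i=u_j=1$, with $N+2$ values along each
axis. A polynomial of degree at most $N+1$ that vanishes on this grid vanishes
on the affine subspace. If it is homogeneous, it is then divisible by
$u_i-u_j$. There are $\binom n2\ge N+2$ such factors, which exceeds the degree,
so the polynomial is zero.

Finally, let $M$ be the $n\times d$ matrix with the columns just constructed.
The rows of $(MM^\dagger)^{-1/2}M$ are orthonormal. Add $r$ rows to make a
unitary matrix, and take its columns as the $f_j$. Their early parts differ
from the constructed vectors by an invertible linear map, which preserves the
required property. This completes the proof. Since we only needed finitely many
polynomials in the matrix elements to be nonzero, almost every orthonormal basis
will do.

Consider now a single block. To prepare for coherent attacks, we describe the
action of E by a completely positive map ${\cal T}[\rho]=\Tr_EV\rho V^\dagger$
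which {\it need not preserve the trace}. We call it causal if the early
marginal of ${\cal T}[\rho]$ depends only on the early marginal of $\rho$. Put
\begin{equation}
|e_{x,y}\rangle=\langle y|V|x\rangle,\qquad
q({\cal T})=\sum_x\pi_x\sum_{y\not\le x}\|e_{x,y}\|^2 ,
\end{equation}
where $y\le x$ is understood componentwise. The vectors $e_{x,y}$ belong to
E, and $q$ is the weight of an alarm in a test block.

In a key block we may imagine that A sends the second half of
$|\Phi\rangle=D^{-1/2}\sum_x|x\rangle|x\rangle$ and measures the first half
later. Divide the joint basis states $|x,y\rangle$ of A and B into
{\it sectors}. For $y\le x$ the sector is labelled by the pattern of lost
photons, $k=x-y$. Every pair with $y\not\le x$ forms a sector by itself. Define
\begin{equation}\label{P}
P(x,y)=\binom{N+n-1}{|y|}^{-1}\prod_{j=1}^n\binom{x_j}{y_j}\quad(y\le x),
\qquad P(x,y)=1\quad(y\not\le x).
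\end{equation}
In the sector $k$ single out the vector
\begin{equation}
|\phi_k\rangle=\sum_y\sqrt{P(k+y,y)}\;|k+y,y\rangle ,
\end{equation}
where $y$ runs over the patterns of $N-|k|$ photons in the first $n$ modes. It
is normalized, as one sees by comparing the coefficients of $\omega^{N-|k|}$ in
$\prod_j(1-\omega)^{-k_j-1}=(1-\omega)^{-|k|-n}$. It is the state that the users
would share if E held only the reflected beam and found the pattern $k$ in it.
Let $\Delta$ project on the orthogonal complement of all the $\phi_k$ within the
span of the sectors $k$. We call the outcome $\Delta=1$ a {\it defect}. Its
weight is
\begin{equation}
\beta({\cal T})=\|\Delta(I\otimes V)|\Phi\rangle\|^2 .
\end{equation}
The users cannot observe defects. Causality nevertheless limits their weight.

{\it There is a finite constant $C$, depending only on $N$ and the basis, such
that every causal map satisfies}
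\begin{equation}\label{main}
\beta({\cal T})\le C\,q({\cal T}).
\end{equation}

In the proof we treat the ideal and the noisy case together. For a vector $X$
depending linearly on $V$, write $X\approx0$ if $\|X\|\le{\rm const}\sqrt q$
for all causal maps. The constant may depend on the other quantities entering
$X$, but not on $V$. The relation is preserved by finite linear combinations and
by fixed bounded operators. For $q=0$ it is an equality. Let $V_0$ be $V$
followed by the projection on at most $N$ output photons. Receiving more than
$N$ photons is an alarm, so $(V-V_0)|x\rangle\approx0$ for all $|x|\le N$.

For $\alpha\in{\cal H}$ put $|\alpha^m\rangle=[a^\dagger(\alpha)]^m|0\rangle$,
where $a^\dagger(\alpha)$ creates a photon in the mode $\alpha$. For a linear
functional $\lambda$ on ${\cal H}$ put $b(\lambda)=\sum_j\lambda(f_j)b_j$, where
$b_j$ annihilates an output photon in the mode $f_j$. Call $\lambda$ {\it early}
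if it vanishes on ${\cal H}_l$; then $b(\lambda)$ acts only on the early modes.
We say that the pair $(\lambda,\alpha)$ is {\it quiet} if
\begin{equation}
b(\lambda)V_0|\alpha^m\rangle\approx0,\qquad m=0,\dots,N .
\end{equation}
For a given $\alpha$, these $\lambda$ form a linear space. Two facts produce
quiet pairs.

(a) {\it If $\alpha$ lies in the span of the $f_j$, $j\in S$, and $\lambda$
vanishes on that span, the pair is quiet.} Indeed, $|\alpha^m\rangle$ is a
combination of states $|x\rangle$ with $x_j=0$ for $j\notin S$, and $b(\lambda)$
is a combination of the $b_j$ with $j\notin S$. For such $x$ and $j$ we have
$\|b_jV_0|x\rangle\|^2\le N\sum_{y\not\le x}\|e_{x,y}\|^2\le Nq/\pi_x$.

(b) {\it For early $\lambda$, the pair $(\lambda,\alpha)$ is quiet if and only
if $(\lambda,\alpha_e)$ is, where $\alpha_e$ is the early part of $\alpha$.}
This is where causality enters. Let $\tilde b$ be $b(\lambda)$ preceded by the
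projection on at most $N$ early photons. It is a bounded operator on the early
modes, and $\tilde bV|\alpha^m\rangle\approx b(\lambda)V_0|\alpha^m\rangle$.
Expand $|\alpha^m\rangle$ by the binomial formula. Its terms have different
numbers of late photons, so its early marginal is
$\sum_{m'\le m}c_{m'}|\alpha_e^{m'}\rangle\langle\alpha_e^{m'}|$ with
$c_{m'}\ge0$ and $c_m=1$. Causality, applied to the observable
$\tilde b^\dagger\tilde b$, gives
\begin{equation}
\|\tilde bV|\alpha^m\rangle\|^2=
\sum_{m'\le m}c_{m'}\|\tilde bV|\alpha_e^{m'}\rangle\|^2 ,
\end{equation}
and both implications follow.

Now let $u\in{\cal U}_S$, and let an early $\lambda$ vanish on ${\cal U}_S$.
The vector $u$ is the early part of a combination of the $f_j$, $j\in S$, and
$\lambda(f_j)=\lambda(v_j)=0$ for these $j$. By (a) and (b), the pair
$(\lambda,u)$ is quiet. A functional that vanishes on an intersection of
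subspaces is a sum of functionals each vanishing on one of them. Hence, for
marked $u$, the pair $(\lambda,u)$ is quiet for every early $\lambda$ with
$\lambda(u)=0$.

To extend this to all $u\in{\cal H}_e$, take two early functionals
$\lambda,\lambda'$ and consider
\begin{equation}
F(u)=\big[\lambda'(u)\,b(\lambda)-\lambda(u)\,b(\lambda')\big]V_0|u^m\rangle .
\end{equation}
This is a vector-valued homogeneous polynomial of degree $m+1\le N+1$. The
functional $\lambda'(u)\lambda-\lambda(u)\lambda'$ vanishes at $u$, so
$F(u)\approx0$ at every marked $u$. By our choice of basis, the evaluations at
marked vectors span the dual of the space of homogeneous polynomials of degree
$m+1$. The value of $F$ at any $u$ is therefore a finite linear combination of
its values at marked vectors, with coefficients independent of $V$. Thus
$F(u)\approx0$ for every $u$. Taking $\lambda(u)=0$ and $\lambda'(u)=1$, we
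conclude that $(\lambda,u)$ is quiet whenever $u\ne0$, $\lambda$ is early and
$\lambda(u)=0$.

Next let $\alpha=\sum_{j\le n}\alpha_jf_j\ne0$, and let $\lambda$ be any
functional with $\lambda(\alpha)=0$. Since $v_1,\dots,v_n$ form a basis of
${\cal H}_e$, there is an early $\lambda_1$ that agrees with $\lambda$ on
$f_1,\dots,f_n$. It satisfies $\lambda_1(\alpha_e)=0$, so $(\lambda_1,\alpha)$
is quiet by the preceding paragraph and (b). The pair
$(\lambda-\lambda_1,\alpha)$ is quiet by (a). Hence $(\lambda,\alpha)$ is quiet.
In particular,
\begin{equation}\label{rad}
(\alpha_ib_j-\alpha_jb_i)V_0|\alpha^N\rangle\approx0,\qquad i,j\le n .
\end{equation}
In words, photons sent in {\it any} superposition of the key modes must arrive
in that same superposition, although no such superposition is ever sent.

The coefficients of the polynomial (\ref{rad}) are linear combinations of
finitely many of its values, so they too are $\approx0$. We have
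$|\alpha^N\rangle=N!\sum_x\alpha^x|x\rangle/\sqrt{x!}$, with
$\alpha^x=\prod\alpha_j^{x_j}$. Let $1_j$ be the pattern with one photon in the
mode $j$, and let $k,y'$ be patterns in the first $n$ modes with
$|k|+|y'|=N-1$. Take the component of (\ref{rad}) along $\langle y'|$ and the
coefficient of $\alpha^{k+y'+1_i+1_j}$. After multiplication by
$\sqrt{y'!}/N!$ the result is
\begin{equation}
U_{k,\,y'+1_j}\approx U_{k,\,y'+1_i},\qquad\mbox{where}\quad
U_{k,y}=\sqrt{\frac{y!}{(k+y)!}}\;|e_{k+y,\,y}\rangle .
\end{equation}
Any two patterns $y$ of the sector $k$ are connected by moving one photon at a
time. Therefore $U_{k,y}\approx U_k$ for a vector $U_k$ independent of $y$. By
(\ref{P}), $(k+y)!/y!$ is proportional to $P(k+y,y)$ within the sector. The
component of $(I\otimes V)|\Phi\rangle$ in that sector is thus $\approx$ a
multiple of $|\phi_k\rangle\otimes U_k$, which $\Delta$ annihilates. There are
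finitely many sectors $k$, so $\Delta(I\otimes V)|\Phi\rangle\approx0$. This
proves (\ref{main}). Only finite linear algebra was used, so an admissible value
of $C$ can be computed from the basis.

We turn to the protocol and its security against coherent attacks. It uses a
martingale estimate, as in Ref.~[19], and a bound for states with few errors in
the spirit of Refs.~[20]. The users agree in advance on the number of blocks
$T$, a test probability $0<p<1$, a number $\theta>0$, and integers $z$, $s$,
$H_0$, $H_1$. They put
\begin{equation}
\gamma=\frac{C(1-p)}{p},\qquad
\nu=\ln\Big(1+\frac{1-e^{-\theta}}{\gamma}\Big),\qquad
t=\Big\lfloor\frac{\theta z+s\ln4}{\nu}\Big\rfloor .
\end{equation}

\noindent
$\bullet$ User A makes each block a test block with probability $p$ and a key
block otherwise, independently of the other blocks. User B counts the photons.
He records all outcomes with $|y|>N$ as a single overflow symbol.

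\noindent
$\bullet$ After all the blocks have arrived, A announces their types. The users
disclose $x$ and $y$ for the test blocks and abort if there are more than $z$
alarms. For each key block B announces only the total $|y|$, or the overflow.

\noindent
$\bullet$ Let ${\bf x}$ and ${\bf y}$ be the strings of patterns in the key
blocks. User B sends an $H_1$-bit syndrome of ${\bf y}$, from which A computes a
guess $\hat{\bf y}$. They compare $s$-bit values of a random two-universal hash
function and abort if these differ. The probability of passing with
$\hat{\bf y}\ne{\bf y}$ is at most $2^{-s}$, which gives (\ref{cor}) with
$\varepsilon_1=2^{-s}$.

\noindent
$\bullet$ Write $P_i=P(x^{(i)},y^{(i)})$ for the $i$-th key block, with $P_i=1$
for an overflow, and define
\begin{equation}\label{W}
W({\bf x},{\bf y})=\sum_{|J|\le t}\ \prod_{i\in J}(1-P_i)\prod_{i\notin J}P_i ,
\end{equation}
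where $J$ runs over sets of key blocks. User A aborts if
$W({\bf x},\hat{\bf y})>2^{-H_0}$.

\noindent
$\bullet$ The users apply a second random two-universal hash function to
$\hat{\bf y}$ and ${\bf y}$, obtaining keys of length
\begin{equation}
\ell=H_0-H_1-3s .
\end{equation}

\noindent
$\bullet$ To prove secrecy, we first bound the number of defects. Imagine that
the users measure $\Delta$ in every key block and count photons in every test
block. Let $X_i$ and $Z_i$ be the indicators of a defect and of a test alarm in
block $i$. Fix a history, that is, the types and outcomes of the blocks before
$i$. Define a map ${\cal T}$ on block $i$ as follows. Prepare the other blocks
(the earlier ones according to the history, the later ones at random) and apply
the attack. Then project on the outcomes of the history, and trace out
everything except the $i$-th block of B.

This map is completely positive. It is causal, because the projection involves
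only the registers of A and the earlier blocks of B. The conditional
probabilities of $X_i=1$ and $Z_i=1$ are $(1-p)\beta({\cal T})$ and
$pq({\cal T})$, divided by a common normalization. By (\ref{main}) the first is
at most $\gamma$ times the second. The two events exclude each other, and
$\gamma(e^\nu-1)=1-e^{-\theta}$. Hence the conditional expectation of
$e^{\nu X_i-\theta Z_i}$ is at most one. Iterating over $i$ and applying
Markov's inequality, we get
\begin{equation}\label{mart}
\Pr\Big\{\sum X_i>t,\ \sum Z_i\le z\Big\}\le e^{\theta z-\nu(t+1)}\le4^{-s}.
\end{equation}

\noindent
$\bullet$ Return to the actual protocol, postponing the measurements in the key
blocks. For each public test record that passes, let $\Psi$ be the unnormalized
state of the key blocks of A and B, purified by E. Let $\Pi$ project on at most
$t$ defects. By (\ref{mart}), the sum of $\|(I-\Pi)\Psi\|^2$ over the records is
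at most $4^{-s}$. The trace distance between the states $\Psi$ and $\Pi\Psi$ is
at most $\|\Psi\|\,\|(I-\Pi)\Psi\|$. By the Cauchy--Schwarz inequality,
replacing every $\Psi$ by $\Pi\Psi$ changes the overall state by at most
$2^{-s}$ in trace distance.

Make this replacement, then measure the sector of every key block and tell E the
result. This measurement commutes with $\Pi$ and with the photon counting, and
it determines the announced totals. Given the sectors, the string recorded by B
determines the whole outcome $({\bf x},{\bf y})$. Let $\Psi'=\Pi\Psi'$ be the
state for given sectors, and let $\sigma_E$ be its marginal on E. Since
$\langle x,y|I-\Delta|x,y\rangle=P(x,y)$, we have
$\|\Pi|{\bf x},{\bf y}\rangle\|^2=W({\bf x},{\bf y})$. The state of E after the
counting therefore obeys
\begin{equation}
\langle{\bf x},{\bf y}|\Pi|\Psi'\rangle\langle\Psi'|\Pi|{\bf x},{\bf y}\rangle
\le W({\bf x},{\bf y})\,\sigma_E .
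\end{equation}
Sum this inequality against any measurement of E, and then over the sectors and
records. The probability that $W\le2^{-H_0}$ and that E guesses ${\bf y}$ comes
out to be at most $2^{-H_0}$. The syndrome and the check value multiply this
bound by at most $2^{H_1+s}$. So the probability that the users do not abort,
that $\hat{\bf y}={\bf y}$, and that E guesses ${\bf y}$ is at most
$p_g=2^{-H_0+H_1+s}$.

The leftover hash lemma [21] states that two-universal hashing of a string with
guessing probability $p_g$ to $\ell$ bits leaves the distance (\ref{sec}) at
most $\frac12\sqrt{2^\ell p_g}$. Here this equals $2^{-s-1}$. Undoing the
replacement of $\Psi$ adds at most $2\cdot2^{-s}$, and the event of passing with
$\hat{\bf y}\ne{\bf y}$ adds at most $2^{-s}$. {\it Thus every causal attack
satisfies (\ref{cor}) and (\ref{sec}) with $\varepsilon_1=2^{-s}$ and
$\varepsilon_2=2^{2-s}$, for every $T$.}

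\noindent
$\bullet$ It remains to find the rate at which the protocol rarely aborts.
Suppose the undisturbed channel acts identically and independently on the
blocks, with alarm probability $q$. Let $T\to\infty$ with
$s=\lceil\sqrt T\,\rceil$ and $z/T$ slightly above $pq$. Taking $\theta$ small
makes $t/T$ arbitrarily close to $(1-p)Cq$. For any $0<\zeta\le1$, Eq.~(\ref{W})
gives
\begin{equation}
W\le\zeta^{-t}\prod_i\big[P_i+\zeta(1-P_i)\big],
\end{equation}
and the law of large numbers applies to the logarithm of the product. By the
Slepian--Wolf theorem [22], any syndrome rate above the conditional entropy
$H(y\,|\,x,|y|)$ per key block suffices for decoding. Finally take $p$ small.
Then the abort probability, $\varepsilon_1$ and $\varepsilon_2$ all tend to zero
at any number of key bits per block below
\begin{equation}\label{R}
R=\sup_{0<\zeta\le1}\Big\{-\big\langle\log[P+\zeta(1-P)]\big\rangle
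+Cq\log\zeta\Big\}-H(y\,|\,x,|y|).
\end{equation}
The average and the entropy refer to a key block.

For pure loss, $q=0$ and the supremum equals $-\langle\log P\rangle$. The total
$m=|y|$ is binomial with mean $\eta N$. Given $x$ and $m$, the pattern $y$ has
probability $\prod_j\binom{x_j}{y_j}/\binom Nm$. The products over $j$ cancel in
(\ref{R}), leaving
\begin{equation}\label{Rloss}
R=\Big\langle\log\frac{\binom{N+n-1}{m}}{\binom Nm}\Big\rangle
=\sum_{j=1}^{n-1}\Big\langle\log\frac{N+j}{N-m+j}\Big\rangle
\ge(n-1)\log\frac{N+n}{(1-\eta)N+n}.
\end{equation}
In the last step we used convexity in $m$ and monotonicity in $j$. Choose
$r=\lceil d^{2/3}\rceil$. Conditions (\ref{par}) then hold for large $d$, and
both $r/d$ and $n/N$ are $O(d^{-1/3})$. For fixed $\eta$ and $g$, the rate per
mode is
\begin{equation}
\frac{R}{d+g}\ge-\log(1-\eta)-O(d^{-1/3}).
\end{equation}
Fix $d$ so that the last term is smaller than $\delta$. The expression (\ref{R})
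is a supremum of continuous functions of finitely many counting probabilities,
so it is lower semicontinuous in them. The rate therefore stays above
$K(\eta)-\delta$ for all statistics close enough to those of pure loss.
{\it This proves the result stated at the beginning.}

The analysis of the protocol used the basis only through (\ref{main}), and in
the smallest case that inequality can be made explicit. Take one early slot $e$,
one late slot $l$, $N=1$ and $f_{1,2}=(e\pm l)/\sqrt2$. These are the states of
Goldenberg and Vaidman [4]. In place of their random sending times we use
occasional vacuum test blocks, which act as decoys [23]. Both modes now carry
key, so $n$ is replaced by 2 in the definitions of $\Phi$, $P$ and $\phi_k$. Let
$q_0$ be the alarm weight for the vacuum, and $q_1$ its mean over the two
one-photon states. Write $V_{ab}=\langle a|V|b\rangle$ for one-photon states
$a,b$. The only defect is $(|f_1,f_1\rangle-|f_2,f_2\rangle)/\sqrt2$, and a
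change of basis gives
\begin{equation}
\sqrt\beta=\tfrac12\|V_{el}+V_{le}\|,\qquad
\|V_{le}-V_{el}\|=\|V_{f_1f_2}-V_{f_2f_1}\|\le2\sqrt{q_1}.
\end{equation}
A late photon has the same early marginal as the vacuum, so causality gives
$\|V_{el}\|^2\le q_0$. By the triangle inequality, for every $\kappa>0$,
\begin{equation}\label{gv}
\beta\le(\sqrt{q_0}+\sqrt{q_1})^2\le(1+1/\kappa)\,q_0+(1+\kappa)\,q_1 .
\end{equation}
This is (\ref{main}) with $C=2+\kappa+1/\kappa$, if $\pi$ gives the vacuum the
weight $(1+1/\kappa)/C$ and divides the rest equally.

Suppose B receives exactly one photon with probability $Y$, and finds it in the
wrong mode in a fraction $Q$ of these cases. Optimizing $\kappa$ and $\zeta$ in
(\ref{R}) shows that the rate per block can be made arbitrarily close to
\begin{equation}
Y(1-Q)\Big[1-h\Big(\frac{(\sqrt{q_0}+\sqrt{q_1})^2}{Y(1-Q)}\Big)\Big]-Yh(Q),
\end{equation}
provided the argument of the first $h$ is at most $1/2$. If the channel creates
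no photons, then $q_0=0$, $Y=\eta$ and $q_1=\eta Q$. The rate becomes
$\eta\,[(1-Q)(1-h(\frac{Q}{1-Q}))-h(Q)]$. It equals one bit per received photon
at $Q=0$ and is still positive at $Q=0.09$, whatever the loss. Dark counts are
covered through $q_0$, $q_1$ and $Q$.

For large blocks we have proved only that $C$ is finite. It may grow very
quickly with $d$, in which case the noise tolerated near capacity is very small.
The construction also needs multiphoton number states and long delay lines. It
therefore settles the ultimate rate of relativistic cryptography with orthogonal
states on a lossy channel, but does not show that this rate can be approached at
present-day noise levels.

\vskip 4mm
{\small\parindent=0pt\parskip=2pt
[1] S.~Wiesner, SIGACT News {\bf 15}(1), 78 (1983).

[2] C.H.~Bennett and G.~Brassard, Proc. IEEE Int. Conf. on Computers, Systems
and Signal Processing, Bangalore, p.~175 (1984).

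[3] D.~Mayers, J. ACM {\bf 48}, 351 (2001); P.W.~Shor and J.~Preskill,
Phys. Rev. Lett. {\bf 85}, 441 (2000).

[4] L.~Goldenberg and L.~Vaidman, Phys. Rev. Lett. {\bf 75}, 1239 (1995).

[5] M.~Koashi and N.~Imoto, Phys. Rev. Lett. {\bf 79}, 2383 (1997).

[6] J.S.~Cotler and P.W.~Shor, arXiv:1401.5493.

[7] A.~Peres, Phys. Rev. Lett. {\bf 77}, 3264 (1996); T.~Mor, {\it ibid.}
{\bf 80}, 3137 (1998); M.~Koashi and N.~Imoto, {\it ibid.} {\bf 81}, 4264 (1998).

[8] S.N.~Molotkov and S.S.~Nazin, {\it Role of causality in ensuring
unconditional security of relativistic quantum cryptography}, arXiv preprint
(June 2001); Pis'ma Zh. Eksp. Teor. Fiz. {\bf 73}, 767 (2001).

[9] I.V.~Radchenko, K.S.~Kravtsov, S.P.~Kulik, and S.N.~Molotkov, Laser Phys.
Lett. {\bf 11}, 065203 (2014); K.S.~Kravtsov {\it et al}, Sci. Rep. {\bf 8},
6102 (2018).

[10] M.~Sandfuchs, M.~Haberland, V.~Vilasini, and R.~Wolf, Quantum {\bf 9},
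1611 (2025); arXiv:2301.11340.

[11] C.~Pascual-Garc\'{\i}a, arXiv:2605.06249.

[12] G.~Bebrov, arXiv:2611.37402.

[13] C.~Portmann and R.~Renner, Rev. Mod. Phys. {\bf 94}, 025008 (2022).

[14] S.~Pirandola, R.~Laurenza, C.~Ottaviani, and L.~Banchi, Nat. Commun.
{\bf 8}, 15043 (2017).

[15] S.~Pirandola, R.~Garc\'{\i}a-Patr\'on, S.L.~Braunstein, and S.~Lloyd,
Phys. Rev. Lett. {\bf 102}, 050503 (2009).

[16] M.S.~Winnel, J.J.~Guanzon, N.~Hosseinidehaj, and T.C.~Ralph,
arXiv:2203.13924.

[17] Y.~Aharonov and D.Z.~Albert, Phys. Rev. D {\bf 24}, 359 (1981).

[18] D.~Beckman, D.~Gottesman, M.A.~Nielsen, and J.~Preskill, Phys. Rev. A
{\bf 64}, 052309 (2001).

[19] J.-C.~Boileau, K.~Tamaki, J.~Batuwantudawe, R.~Laflamme, and J.M.~Renes,
Phys. Rev. Lett. {\bf 94}, 040503 (2005).

[20] M.~Koashi, arXiv:quant-ph/0505108; N.J.~Bouman and S.~Fehr, Proc. CRYPTO
2010, p.~724.

[21] R.~Renner, arXiv:quant-ph/0512258; M.~Tomamichel, C.~Schaffner, A.~Smith,
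and R.~Renner, IEEE Trans. Inf. Theory {\bf 57}, 5524 (2011); for an
infinite-dimensional memory, M.~Berta, F.~Furrer, and V.B.~Scholz, J. Math.
Phys. {\bf 57}, 015213 (2016).

[22] D.~Slepian and J.K.~Wolf, IEEE Trans. Inf. Theory {\bf 19}, 471 (1973).

[23] W.-Y.~Hwang, Phys. Rev. Lett. {\bf 91}, 057901 (2003).
\par}

\end{document}
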